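\documentclass{amsart}
\usepackage{amssymb}

\def\bR{\mathbf{R}}
\def\bZ{\mathbf{Z}}
\def\fH{\mathfrak{H}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\eps{\epsilon}
\def\hb{\hbar}
\def\grad{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\MKd}{\operatorname{dist_{MK,2}}}
\newcommand{\dis}{\mathbf{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp quantum perturbation estimates]{Sharp time dependent quantum perturbation estimates, uniform in the Planck constant}
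\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compare the quantum evolution in a potential with Lipschitz gradient to the one obtained by adding $\eps U$, where $U$ is only Lipschitz. For suitably prepared initial states, Golse and Paul proved that the two are $O(\eps^{1/3})$ apart in a weak distance, uniformly in the Planck constant. We obtain the optimal bound $O(\eps)$ in their distance, for every initial state. We then find the optimal rate in the much stronger distance dual to bounded Lipschitz observables. It is $\eps$ for the states considered by Golse and Paul, and $\eps\log(1/\eps)$ for arbitrary states. The transition between the two is governed by the quantum transport cost of the initial state to itself. For H\"older observables there is no logarithmic loss.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

In classical mechanics, adding a force of size $\eps$ to a Lipschitz force field moves each trajectory by $O(\eps)$ in finite time. The added force need not be regular. For the quantum Hamiltonians $\cH_0$ and $\cH_\eps=\cH_0+\eps U$, the Duhamel formula gives instead
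\be\label{trivial}
\|e^{-it\cH_\eps/\hb}-e^{-it\cH_0/\hb}\|\le \frac{\eps|t|}{\hb}\|U\|_\infty ,
\ee
which says nothing once $\hb\ll\eps$. To recover the classical stability one has to test the two evolutions against observables with some regularity in phase space.

When the potentials and the observables are smooth, Egorov's theorem and the symbolic calculus remove the factor $1/\hb$; see \cite{LL} for this type of argument. Golse and Paul \cite{GP} considered the problem at the regularity of the classical statement: the unperturbed potential is $C^{1,1}$ and $U$ is Lipschitz. Using the quantum transport cost $MK_\hb$ of \cite{GMP} and a weak distance $\dis$ from \cite{GJP}, they proved
\be\label{GPbound}
\dis(R_0(t),R_\eps(t))^2\le C(t)\eps+D(t)\hb,\qquad \dis(R_0(t),R_\eps(t))\le E(t)\eps^{1/3}
\ee
for the states $R_0(t)$ and $R_\eps(t)$ issued from the same $R^{in}$. Their hypotheses on $R^{in}$, for instance concentration at scale $\sqrt\hb$ in the case of a pure state, ensure that $MK_\hb(R^{in},R^{in})=O(\sqrt\hb)$. Lafleche \cite{L2} later established this last property for a wider class of states, and Cotler and Hern\'andez \cite{CoH} proved an Egorov theorem in Wasserstein distance with error $O(\sqrt\hb)$. Such results do not improve the exponent $1/3$, since this is what one gets by combining \eqref{trivial} with any estimate containing a term $\sqrt\hb$. We know of no better uniform rate at this regularity.

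We prove three kinds of statements, under the assumptions of \cite{GP} on the potentials.
\begin{itemize}
\item[-] In the distance $\dis$, the two evolutions are $O(\eps)$ apart for every initial state, and there is no term in $\hb$.
\item[-] In the stronger distance dual to bounded Lipschitz observables, they differ by at most a constant times
$$
\eps\log\min\Big(\frac{MK_\hb(R^{in},R^{in})^2}{\hb},\,2+\frac1\eps\Big).
$$
This is optimal in both parameters. In particular the classical rate $\eps$ holds for all the data of \cite{GP}, and fails for general data.
\item[-] For H\"older observables of exponent $s<1$, the classical rate $\eps^s$ holds for every initial state.
\end{itemize}

There are two ingredients. The first is to apply Robertson's uncertainty inequality to a coupling of the state with itself, propagated as in \cite{GMP,GP}. Two factors $\sqrt\hb$ then multiply each other and cancel the pole in the Duhamel formula. The second is an operator norm version of the commutator estimates for transport equations \cite{DL}, \cite[Chapters 2 and 3]{BCD}. It is built on Werner's phase-space convolution \cite{W}; function spaces of operators defined by phase-space translations are studied in \cite{L1}. The logarithm comes from the fact that Lipschitz functions need not be operator Lipschitz, whereas H\"older functions are operator H\"older; see the work of Aleksandrov and Peller \cite{AP1,AP2} and the references there.

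The results are stated in Section \ref{results} and applied to the classical limit in Section \ref{appclass}. Sections \ref{prooflin}--\ref{proofsharp} contain the proofs.

\section{Main results}\label{results}

Let $\fH=L^2(\bR^d)$, $\hb\in(0,1]$ and $p=-i\hb\grad_x$. As in \cite{GP}, we consider for $\lambda,\mu,\eps\in[0,1]$
$$
\cH_\eps=\tfrac12|p|^2+\tfrac\lambda2|x|^2+\mu V+\eps U,\qquad V\in W^{2,\infty}(\bR^d),\quad U\in W^{1,\infty}(\bR^d),
$$
with $V,U$ real. We denote by $\cD(\fH)$ the set of density operators, and by $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ the operator, trace and Hilbert--Schmidt norms. For $R^{in}\in\cD(\fH)$, pure or mixed, let
$$
R_\eps(t)=e^{-it\cH_\eps/\hb}R^{in}e^{it\cH_\eps/\hb}.
$$
Throughout the paper
$$
\Lambda:=1-\lambda+\mu\Lip(\grad V),\qquad L:=1+\Lambda,\qquad \eta:=\eps|t|\Lip(U).
$$
We discard the trivial case $\eta=0$. The letters $C,c$ denote positive constants depending only on $d$, and on the exponent $s$ when there is one.

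The distance used in \cite{GP} is
$$
\dis(R,S)=\sup\Big\{|\Tr(F(R-S))|:\ \max_{|\alpha|,|\beta|\le2[d/4]+3}\|\cD_p^\alpha\cD_x^\beta F\|_1\le1\Big\},
$$
where $\cD_A=\frac1{i\hb}[A,\cdot]$. Multiplying $F$ by a phase and taking its real part, one may assume $F=F^*$. Because the observables are measured in trace norm, the diameter of $\cD(\fH)$ for $\dis$ tends to $0$ with $\hb$ (see Remark \ref{degenerate}). We therefore work mostly with distances defined by the operator norm.

For $z=(q,\xi)\in\bR^{2d}$ let $T_z=e^{i(\xi\cdot x-q\cdot p)/\hb}$ and $\tau_zF=T_z^*FT_z$. Thus $\tau_zx=x+q$, $\tau_zp=p+\xi$ and $\tau_z\tau_{z'}=\tau_{z+z'}$. Set
\begin{align*}
[F]_s&=\sup_{z\ne0}|z|^{-s}\|\tau_zF-F\|&&\text{for }0<s\le1,\\
[F]_s&=\sup_{z\ne0}|z|^{-s}\|\tau_zF-2F+\tau_{-z}F\|&&\text{for }1<s\le2,
\end{align*}
and
$$
\dis_s(R,S)=\sup\big\{|\Tr(F(R-S))|:\ F=F^*,\ \|F\|\le1,\ [F]_s\le1\big\}.
$$
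The distance $\dis_1$ is the quantum analogue of the bounded Lipschitz distance; homogeneous versions of $\dis_s$ for $s\le1$ appear in \cite{L2}. Since
\be\label{lipcomm}
[F]_1^2\le\sum_{a=1}^d\big(\|\cD_{x_a}F\|^2+\|\cD_{p_a}F\|^2\big),
\ee
one has $\dis\le\sqrt{2d}\,\dis_1$. Moreover $\tau_z$ translates Weyl and T\"oplitz symbols. Hence, by the Calder\'on--Vaillancourt theorem \cite[Theorem 4.23]{Z}, the Wigner functions satisfy
$$
\Big|\int_{\bR^{2d}}f\,(W_\hb[R]-W_\hb[S])\Big|\le C\|f\|_{W^{N,\infty}}\,\dis_s(R,S)
$$
for some $N$ depending only on $d$. The norm of a T\"oplitz operator is at most the supremum of its symbol, so that the Husimi functions satisfy, for real $f$,
\be\label{husimi}
\Big|\int_{\bR^{2d}}f\,(\widetilde W_\hb[R]-\widetilde W_\hb[S])\Big|\le\max(\|f\|_\infty,[f]_s)\,\dis_s(R,S).
\ee
Here $[f]_s$ is defined like $[F]_s$, with ordinary translations and the sup norm.

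We finally recall the transport cost of \cite{GMP}. For $\Psi=\Psi(x,y)\in\fH\otimes\fH$ put
$$
N_\pm(\Psi)^2=\|(x-y)\Psi\|^2+\|(p_x\mp p_y)\Psi\|^2\in[0,\infty].
$$
If $Q=\sum_n\theta_n|\Psi_n\ra\la\Psi_n|$ is the spectral decomposition of $Q\in\cD(\fH\otimes\fH)$, put $\sigma(Q)^2=\sum_n\theta_nN_+(\Psi_n)^2$. Then $MK_\hb(R,S)$ is the infimum of $\sigma(Q)$ over the set $\cC(R,S)$ of couplings, that is, of $Q$ with partial traces $R$ and $S$. We set
$$
\kappa(R):=\frac{MK_\hb(R,R)^2}{\hb}\in[2d,\infty].
$$
The lower bound is the Heisenberg inequality $N_+(\Psi)^2\ge2d\hb\|\Psi\|^2$.

\begin{Thm}\label{linear}
For all $R^{in}\in\cD(\fH)$, $t\in\bR$ and $\hb\in(0,1]$,
\begin{align}
\dis(R_0(t),R_\eps(t))&\le\sqrt{2d}\;e^{\Lambda|t|/2}\,\eps|t|\Lip(U),\label{lin1}\\
\dis_1(R_0(t),R_\eps(t))&\le36\,\kappa(R^{in})\,e^{\Lambda|t|}\,\eps|t|\Lip(U).\label{lin2}
\end{align}
\end{Thm}

The coupling $R\otimes R$ gives $\kappa(R)\le2\Delta(R)^2/\hb$, where $\Delta(R)^2$ is the sum of the variances of the $x_a$ and $p_a$. So $\kappa(R^{in})=O(1)$ under the hypothesis $\Delta(\psi^{in})=O(\sqrt\hb)$ of \cite[Theorem 2.1]{GP}. It is shown in \cite[Section 5]{GP} that the same holds under each of the five hypotheses of \cite[Theorem 4.1]{GP} on mixed states. More generally, Lafleche \cite{L2} proved that, for $R$ with finite second moments,
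$$
\kappa(R)\le4d+\frac4\hb\sum_{a=1}^d\big(\|[x_a,R^{1/2}]\|_2^2+\|[p_a,R^{1/2}]\|_2^2\big).
$$
Thus both bounds in \eqref{GPbound} are replaced by $O(\eps)$, with constants that involve neither the energy of $R^{in}$ nor $\|U\|_\infty$, $\|V\|_\infty$.

For a pure state spread over a macroscopic region, such as a WKB state, $\kappa$ is of order $1/\hb$. Our main result covers this case as well.

\begin{Thm}\label{main}
For all $R^{in}\in\cD(\fH)$, $t\in\bR$ and $\hb\in(0,1]$,
$$
\dis_1(R_0(t),R_\eps(t))\le Ce^{CL|t|}\,\eta\,\log\min\Big(\kappa(R^{in}),\,2+\frac1\eta\Big).
$$
\end{Thm}

The next result treats the other values of $s$.

\begin{Thm}\label{other}
Let $R^{in}\in\cD(\fH)$, $t\in\bR$ and $\hb\in(0,1]$.
\begin{enumerate}
\item If $0<s<1$, then $\dis_s(R_0(t),R_\eps(t))\le Ce^{CL|t|}\eta^s$.
\item If $1<s\le2$ and the modulus of continuity $\omega$ of $\mu\grad^2V$ satisfies $\Omega:=\int_0^1\omega(r)\frac{dr}r<\infty$, then $\dis_s(R_0(t),R_\eps(t))\le Ce^{C(L+\Omega)|t|}\eta$.
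\end{enumerate}
\end{Thm}

These rates cannot be improved, even for perturbations of the free dynamics and pure states of bounded energy.

\begin{Thm}\label{sharp}
Let $d\ge1$, $\lambda=\mu=0$ and $t=1$.
\begin{enumerate}
\item Let $U=\sin x_1$ and let $R^{in}$ be the coherent state at the origin, for which $\kappa(R^{in})=2d$. Then, for $0<s\le2$ and $\eps\in(0,1]$,
$$
\liminf_{\hb\to0}\dis_s(R_0(1),R_\eps(1))\ge c\,\eps^{\min(s,1)}.
$$
\item There exist $U\in W^{1,\infty}(\bR^d)$ and $K_0>1$ with the following property. For all $K\ge K_0$ and $0<\eps\le1/K_0$, and for $\hb=\sqrt\eps$, there is a pure state $R^{in}=|\psi^{in}\ra\la\psi^{in}|$ with $\psi^{in}\in\cS(\bR^d)$, $\|x\psi^{in}\|+\|p\psi^{in}\|\le C$, $\kappa(R^{in})\le K$ and
$$
\dis_1(R_0(1),R_\eps(1))\ge c\,\eps\log\min(K,1/\eps).
$$
\end{enumerate}
\end{Thm}

\begin{Rmk}
One case is settled only up to the logarithm. For $s>1$ one has $\dis_s\le C\dis_1$ (see the lines after \eqref{basic}), so Theorem \ref{main} applies to $\dis_s$. The optimal rate in $\dis_s$ is therefore $\eps$ if either $\kappa(R^{in})$ is bounded or $\grad^2V$ is Dini continuous. Without either assumption it lies between $\eps$ and $\eps\log(1/\eps)$, and we do not determine it.
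\end{Rmk}

\section{Applications to the classical limit}\label{appclass}

Consider initial states, indexed by $\hb$, whose second moments in $x$ and $p$ are bounded uniformly in $\hb$. The same is then true of $R_\eps(t)$, by the one-particle version of the computation in Lemma \ref{twobody}. Along a sequence $\hb\to0$, the Husimi functions of $R^{in}$ and $R_\eps(t)$ converge narrowly to probability measures $W^{in}$ and $W_\eps(t)$, the Wigner measures. By \cite{LP}, $W_0(t)=\Phi^t\#W^{in}$, where $\Phi^t$ is the Hamiltonian flow of $\frac12|\xi|^2+\frac\lambda2|q|^2+\mu V(q)$. For $\eps>0$ there may be no classical flow.

\begin{Cor}\label{classical}
\begin{enumerate}
\item If $MK_\hb(R^{in},R^{in})\to0$, the quadratic Wasserstein distance satisfies
$$
\MKd(W_\eps(t),\Phi^t\#W^{in})\le e^{\Lambda|t|/2}\,\eps|t|\Lip(U).
$$
\item Without this assumption, for real $f$ with $\|f\|_\infty\le1$ and $[f]_s\le1$,
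$$
\Big|\int f\,d\big(W_\eps(t)-\Phi^t\#W^{in}\big)\Big|\le Ce^{CL|t|}\times
\begin{cases}\eta^s&\text{if }0<s<1,\\ \eta\log(2+1/\eta)&\text{if }s=1.\end{cases}
$$
\end{enumerate}
\end{Cor}

The corresponding bounds in \cite[Theorem 3.1]{GP} are $O(\sqrt\eps)$, under a hypothesis which forces $W^{in}$ to be a Dirac mass.

\begin{proof}
The Husimi function of $Q\in\cC(R,S)$ is a classical coupling of $\widetilde W_\hb[R]$ and $\widetilde W_\hb[S]$, with quadratic cost $\sigma(Q)^2+2d\hb$ by \eqref{moment} below. Together with \eqref{cost}, this gives
$$
\MKd(\widetilde W_\hb[R_\eps(t)],\widetilde W_\hb[R_0(t)])\le e^{\Lambda|t|/2}\big(MK_\hb(R^{in},R^{in})+\eta\big)+\sqrt{2d\hb}.
$$
Item (1) follows by lower semicontinuity of $\MKd$. For item (2), pass to the limit in \eqref{husimi}, using Theorems \ref{main} and \ref{other}.
\end{proof}

\section{Proof of Theorem \ref{linear}}\label{prooflin}

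We prove the theorems for $t>0$; negative times are treated in the same way. We write $v=\mu V$ and, for a bounded operator $F$,
$$
\alpha^\eps_tF=e^{it\cH_\eps/\hb}Fe^{-it\cH_\eps/\hb},\qquad F(t)=\alpha_t^0F.
$$
Since $U$ is bounded, the Duhamel formula reads
\be\label{duhamel}
\Tr\big(F(R_\eps(t)-R_0(t))\big)=\frac{i\eps}\hb\int_0^t\Tr\big([U,F(t-r)]R_\eps(r)\big)\,dr.
\ee

With the upper sign, the next lemma is the computation of \cite{GMP,GP}, except that the source term is estimated by the cost itself rather than by the energy.

\begin{Lem}\label{twobody}
Let $\eps,\eps'\in[0,1]$ and $\mathbf H=\cH_\eps\otimes I\pm I\otimes\cH_{\eps'}$. For all $r\in\bR$ and $\Psi\in\fH\otimes\fH$,
$$
N_\pm(e^{-ir\mathbf H/\hb}\Psi)\le e^{\Lambda|r|/2}\big(N_\pm(\Psi)+(\eps+\eps')|r|\Lip(U)\|\Psi\|\big).
$$
\end{Lem}

\begin{proof}
Let $X=x-y$, $Y=p_x\mp p_y$ and $\Psi_r=e^{-ir\mathbf H/\hb}\Psi$. Assume first that $\Psi\in\cS(\bR^{2d})$. The operator $\mathbf H$ is the sum of a quadratic Hamiltonian and a potential in $W^{1,\infty}$. The former generates a strongly continuous group on $\Sigma=H^1(\bR^{2d})\cap L^2((|x|^2+|y|^2)dxdy)$, and the latter is bounded on $\Sigma$. Hence $r\mapsto\Psi_r$ is continuous in $\Sigma$, and
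$$
(\partial_r+\tfrac i\hb\mathbf H)X\Psi_r=Y\Psi_r,\qquad(\partial_r+\tfrac i\hb\mathbf H)Y\Psi_r=-\lambda X\Psi_r-\mathbf f\,\Psi_r,
$$
where $\mathbf f=\grad v(x)-\grad v(y)+\eps\grad U(x)-\eps'\grad U(y)$. These equations hold in $\cS'$, and therefore in Duhamel form in $L^2$, because $\cS$ is a core for $\mathbf H$. Thus $N=N_\pm(\Psi_r)$ satisfies
\begin{align*}
\Big|\frac d{dr}N^2\Big|&=\big|2(1-\lambda)\operatorname{Re}\la X\Psi_r,Y\Psi_r\ra-2\operatorname{Re}\la\mathbf f\,\Psi_r,Y\Psi_r\ra\big|\\
&\le\Lambda N^2+2(\eps+\eps')\Lip(U)\|\Psi\|\,N,
\end{align*}
and Gronwall's lemma gives the result. The general case follows, since $\cS$ is dense in $\{N_\pm<\infty\}$ for the norm $\|\cdot\|+N_\pm$, and $N_\pm$ is lower semicontinuous on $L^2$.
\end{proof}

For $Q\in\cD(\fH\otimes\fH)$ let $Q^{\eps,\eps'}(r)$ be its evolution under $\cH_\eps\otimes I+I\otimes\cH_{\eps'}$. By Lemma \ref{twobody} and Minkowski's inequality,
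\be\label{cost}
\sigma(Q^{\eps,\eps'}(r))\le e^{\Lambda|r|/2}\big(\sigma(Q)+(\eps+\eps')|r|\Lip(U)\big).
\ee
If $Q\in\cC(R^{in},R^{in})$, then $Q^{\eps,\eps'}(r)\in\cC(R_\eps(r),R_{\eps'}(r))$.

For a bounded self-adjoint operator $A$ on $\fH$, put
$$
A^\sharp=A\otimes I-I\otimes A,\qquad|A|_Q=\|A^\sharp Q^{1/2}\|_2 .
$$
Clearly $|A|_Q\le2\|A\|$, and $|w|_Q\le\Lip(w)\sigma(Q)$ for a multiplication operator $w(x)$.

\begin{Lem}\label{key}
Let $A,B$ be bounded and self-adjoint.
\begin{enumerate}
\item If $Q\in\cC(R,R)$, then $|\Tr([A,B]R)|\le|A|_Q|B|_Q$.
\item For every $Q\in\cD(\fH\otimes\fH)$, one has $|A|_Q\le4[A]_1\sigma(Q)$.
\end{enumerate}
\end{Lem}

\begin{proof}
One has $[A^\sharp,B^\sharp]=[A,B]\otimes I+I\otimes[A,B]$. Hence $2\Tr([A,B]R)=\Tr([A^\sharp,B^\sharp]Q)$, and (1) follows from the Cauchy--Schwarz inequality.

For (2), let $|z\ra=T_z(\pi\hb)^{-d/4}e^{-|x|^2/2\hb}$, and let $\cB\psi(z)=(2\pi\hb)^{-d/2}\la z|\psi\ra$, an isometry from $\fH$ into $L^2(\bR^{2d})$. The function $f(z)=\la z|A|z\ra$ satisfies $\Lip(f)\le[A]_1$. Passing from $A$ to $f$, and from $f$ to the T\"oplitz operator $\widetilde A=\cB^*f\cB$, each convolves the Weyl symbol with the Gaussian of covariance $\frac\hb2I$. Therefore
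\be\label{gauss}
\widetilde A=(2\pi\hb)^{-d}\int e^{-|z|^2/2\hb}\,\tau_zA\,dz,\qquad\|A-\widetilde A\|\le\sqrt{2d\hb}\,[A]_1 .
\ee
The position and momentum marginals of a Husimi function are those of the state, convolved with the Gaussian of covariance $\frac\hb2I$. Hence
\be\label{moment}
\iint|z-z'|^2|(\cB\otimes\cB)\Psi(z,z')|^2dzdz'=N_+(\Psi)^2+2d\hb\|\Psi\|^2 .
\ee
Now $\widetilde A^\sharp=(\cB\otimes\cB)^*(f(z)-f(z'))(\cB\otimes\cB)$ and $2d\hb\|\Psi\|^2\le N_+(\Psi)^2$. It follows that $\|A^\sharp\Psi\|\le(\sqrt2+2)[A]_1N_+(\Psi)$, which gives (2).
\end{proof}

\begin{proof}[Proof of \eqref{lin2}]
Let $F=F^*$ be bounded with $[F]_1\le1$, and let $Q\in\cC(R^{in},R^{in})$ with $\sigma:=\sigma(Q)<\infty$.

Suppose first that $\eta\ge\sigma$. By Lemma \ref{key}(2) and \eqref{cost},
\be\label{large}
\big|\Tr\big(F(R_\eps(t)-R_0(t))\big)\big|=\big|\Tr\big(F^\sharp Q^{\eps,0}(t)\big)\big|\le|F|_{Q^{\eps,0}(t)}\le8e^{\Lambda t/2}\eta .
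\ee

Suppose now that $\eta<\sigma$. For $0\le r\le t$ let $Q_r=Q^{\eps,\eps}(r)\in\cC(R_\eps(r),R_\eps(r))$. One has $|F(t-r)|_{Q_r}=|F|_{Q'}$, where $Q'=(Q_r)^{0,0}(t-r)$. So \eqref{cost} and Lemma \ref{key}(2) give
\be\label{small}
\sigma(Q_r)\le3e^{\Lambda t/2}\sigma,\qquad|F(t-r)|_{Q_r}\le12e^{\Lambda t/2}\sigma .
\ee
By Lemma \ref{key}(1), the integrand in \eqref{duhamel} has modulus at most $36e^{\Lambda t}\sigma^2\Lip(U)$.

Since $\sigma^2\ge2\hb$, in both cases $|\Tr(F(R_\eps(t)-R_0(t)))|\le36e^{\Lambda t}\eta\,\sigma^2/\hb$. It remains to take the infimum over $Q$.
\end{proof}

\begin{proof}[Proof of \eqref{lin1}]
Let $F$ be admissible in the definition of $\dis$, and identify Hilbert--Schmidt operators with their kernels. The kernels of $[x,F]$ and $[p,F]$ are $(x-y)F$ and $(p_x+p_y)F$. As $\|\cdot\|_2\le\|\cdot\|_1$, we get $N_-(F)\le\sqrt{2d}\,\hb$. The kernel of $F(r)$ is $e^{ir\mathbf H/\hb}F$, with $\mathbf H=\cH_0\otimes I-I\otimes\cH_0$. By Lemma \ref{twobody},
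$$
\|[U,F(r)]\|\le\|[U,F(r)]\|_2\le\Lip(U)N_-(F(r))\le\sqrt{2d}\,\hb\,e^{\Lambda r/2}\Lip(U).
$$
Inserting this in \eqref{duhamel} gives \eqref{lin1}.
\end{proof}

\begin{Rmk}\label{degenerate}
If $F=F^*$ is admissible for $\dis$, then $f(z)=\la z|F|z\ra$ satisfies $\Lip(f)\le\sqrt{2d}$ and $\|f\|_{L^1}\le(2\pi\hb)^d$. Hence $\|f\|_\infty\le C\hb^{d/(2d+1)}$, and by \eqref{gauss} the same bound holds for $\|F\|$. Thus $\dis(R,S)\le C\hb^{d/(2d+1)}$ for all $R,S$. By \eqref{husimi}, the distances $\dis_s$ do not degenerate in this way.
\end{Rmk}

\section{Propagation of the regularity of observables}\label{propagation}

\subsection{Dyadic smoothing}
Call $k\in\cS(\bR^{2d})$ a \emph{kernel of unit type} if its Fourier transform $\hat k(\zeta)=\int e^{-iz\cdot\zeta}k(z)dz$ vanishes for $|\zeta|\ge1$. For $j\in\bZ$ and $F$ bounded, set
$$
k_j(z)=2^{2dj}k(2^jz),\qquad k_j\star F=\int k_j(z)\,\tau_zF\,dz .
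$$
Integrals of operators are taken in the weak sense. Fix a real even kernel $\rho$ of unit type with $\hat\rho(\zeta)=1$ for $|\zeta|\le3/4$, and put
$$
P_jF=\rho_j\star F,\qquad e_j(F)=\|F-P_jF\|,\qquad b_j(F)=\sum_{l\le j}2^le_l(F).
$$
The maps $P_j$ commute with each other and with $\tau_z$, and $P_lP_j=P_j$ for $l>j$. They preserve self-adjointness, and they act on multiplication operators by ordinary convolution. Directly from the definitions, using that $\rho$ is even when $s>1$,
\be\label{basic}
\begin{gathered}
\|P_jF\|\le C\|F\|,\qquad[P_jF]_1\le C\min\big([F]_1,2^j\|F\|\big),\\
e_j(F)\le C\min\big(\|F\|,2^{-js}[F]_s\big)\qquad(0<s\le2).
\end{gathered}
\ee
In particular $(P_j-P_{j-1})F$, which is fixed by $P_{j+1}$, has seminorm $[\cdot]_1$ at most $C2^{j(1-s)}[F]_s$. Summing over $j\ge1$ gives $[F]_1\le C(\|F\|+[F]_s)$ for $s>1$.

We say that a bounded operator has \emph{width} at most $\ell$ if its distribution kernel is supported in $\{|x-y|\le\ell\}$. The maps $\tau_z$ preserve the width, and $\tau_{(0,\xi)}$ multiplies the distribution kernel by $e^{-i\xi\cdot(x-y)/\hb}$. Hence, for $k$ of unit type and every $q$,
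\be\label{width}
\int k_j(q,\xi)\,\tau_{(q,\xi)}F\,d\xi\quad\text{has width at most }\hb2^j .
\ee
The same is therefore true of $P_jF$.

\begin{Lem}\label{comm}
Let $w$ be a Lipschitz function on $\bR^d$ and let $F,G$ be bounded.
\begin{enumerate}
\item If $G$ has width at most $\ell$, then $\|[w,G]\|\le C\ell\Lip(w)\|G\|$.
\item For $j'\le j$,
\begin{gather*}
\|[w,(P_j-P_{j'})F]\|\le C\hb\Lip(w)\sum_{l=j'}^j2^le_l(F),\\
\|[w,P_jF]\|\le C\hb\Lip(w)\,b_j(F).
\end{gather*}
\item If $\grad w$ is also Lipschitz, then
$$
\|[w,P_jF]\|\le C\hb\big(\Lip(w)+\hb2^j\Lip(\grad w)\big)[P_jF]_1 .
$$
\end{enumerate}
\end{Lem}

\begin{proof}
(1) For $n\in\bZ^d$ let $\chi_n$ be the indicator function of the cube $2\ell(n+[0,1)^d)$. Then
$$
[w,G]=\sum_{\nu\in\{-1,0,1\}^d}\ \sum_{n\in\bZ^d}\chi_{n+\nu}[w,G]\chi_n .
$$
For fixed $\nu$ the blocks have mutually orthogonal initial spaces and mutually orthogonal ranges, so the norm of the inner sum is the supremum of their norms. In the block of index $n$ we may replace $w$ by $w-w(2\ell n)$, which is $O(\ell\Lip(w))$ on the two cubes involved.

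(2) The operator $(P_l-P_{l-1})F$ has width at most $\hb2^l$ and norm at most $e_l(F)+e_{l-1}(F)$. Summing (1) over $l$ gives the first inequality. The second follows because $\|[w,P_{j'}F]\|\to0$ as $j'\to-\infty$, again by (1).

(3) For $G$ of width at most $\ell$, put
$$
\cR(G)=[w,G]-\sum_{a=1}^d(\partial_aw)\,[x_a,G].
$$
This is unchanged when an affine function is added to $w$. Decompose $\cR(G)$ into blocks as in (1), and in the block of index $n$ subtract from $w$ its first order Taylor polynomial at $2\ell n$. This gives $\|\cR(G)\|\le C\ell^2\Lip(\grad w)\|G\|$.

Now take $G=P_jF$ and write $G=P_{j+1}G=P_{j'}G+\sum_{l=j'+1}^{j+1}(P_l-P_{l-1})G$. The term of index $l$ has norm at most $C2^{-l}[G]_1$, and $\cR(P_{j'}G)\to0$ as $j'\to-\infty$. Hence
$$
\|\cR(G)\|\le C\Lip(\grad w)\sum_{l\le j+1}(\hb2^l)^22^{-l}[G]_1\le C\hb^22^j\Lip(\grad w)[G]_1 .
$$
We conclude with $\|[x_a,G]\|\le\hb[G]_1$.
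\end{proof}

\subsection{Commuting the smoothing with the dynamics}
For $k$ of unit type let $\tilde k=(\lambda q\cdot\grad_\xi-\xi\cdot\grad_q)k$, and define
\be\label{defE}
\cE^k_j(F)=\tilde k_j\star F+\frac i\hb\int k_j(z)\,[v(\cdot+q)-v,\tau_zF]\,dz .
\ee
We only use $k=\rho$ and the first derivatives of $\rho$, so we do not record the dependence of constants on $k$. Let $v_j=v-P_{j-2}v$. Since $\rho$ is even and has integral $1$,
\be\label{vj}
\|v_j\|_\infty\le CL4^{-j},\qquad\Lip(v_j)\le CL2^{-j},\qquad\Lip(\grad v_j)\le CL .
\ee

\begin{Lem}\label{DPL}
For all bounded $F$, all $j\in\bZ$ and all $\eps\in[0,1]$,
\be\label{evol}
\|k_j\star F(t)-\alpha_t^\eps(k_j\star F)\|\le\int_0^t\Big(\|\cE_j^k(F(r))\|+\frac\eps\hb\|[U,k_j\star F(r)]\|\Big)dr .
\ee
Moreover
\begin{align}
\|\cE_j^k(F)\|&\le CL\|F\|,\label{E1}\\
\|\cE_j^k(F)\|&\le CL\,e_j(F)+CL(2^{-j}+\hb2^j)[P_jF]_1,\label{E2}\\
\|\cE_j^\rho(F)\|&\le CL\,e_{j-2}(F)+C\hb^{-1}\|[v_j,P_{j-2}F]\|,\label{E3}\\
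\|\cE_j^\rho(F)\|&\le CL\,e_{j-2}(F)+C\Lip(v_j)\,b_j(F)\le CL2^{-j}b_j(F).\label{E4}
\end{align}
\end{Lem}

\begin{proof}
The function $w_q=v(\cdot+q)-v$ satisfies $\Lip(w_q)\le L|q|$ and $\Lip(\grad w_q)\le2L$. In the second term of \eqref{defE}, integrate first in $\xi$. By \eqref{width} and Lemma \ref{comm}(1), this term has norm at most
$$
C\hb^{-1}\,\hb2^j\,L\|F\|\int|q|\,|k_j(z)|\,dz\le CL\|F\|.
$$
The first term has norm at most $C\|F\|$. This proves \eqref{E1}.

For \eqref{E2}, apply \eqref{E1} to $F-P_jF$ and consider $G=P_jF$. Since $\tilde k$ has integral zero, $\|\tilde k_j\star G\|\le C2^{-j}[G]_1$. Lemma \ref{comm}(3) gives $\|[w_q,\tau_zG]\|\le CL\hb(|q|+\hb2^j)[G]_1$, and we integrate this against $|k_j|$.

For \eqref{E3}, apply \eqref{E1} to $F-P_{j-2}F$ and consider $G=P_{j-2}F$. The Fourier transform of $\tilde\rho$ is obtained by applying a linear vector field to $\hat\rho$, so it vanishes for $|\zeta|\le3/4$. Thus $\tilde\rho_j\star G=0$, and since $P_jG=G$,
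$$
\cE_j^\rho(G)=\tfrac i\hb(P_j-I)[v,G].
$$
The function $z\mapsto\rho_{j-2}(z'-z)\rho_{j-2}(z''-z)$ has Fourier support in $\{|\zeta|\le2^{j-1}\}$. Its integral against $\rho_j$ is therefore its value at $z=0$. It follows that $P_j$ fixes every product $(P_{j-2}A)(P_{j-2}B)$ of smoothed bounded operators. So we may replace $v$ by $v_j$ in the last display, which proves \eqref{E3}. Then \eqref{E4} follows from Lemma \ref{comm}(2) and \eqref{vj}.

It remains to prove \eqref{evol}. The following identities hold as quadratic forms on $\cS(\bR^d)$, with polynomial bounds in $z$. One has $\partial_t\tau_zF(t)=\frac i\hb[\tau_z\cH_0,\tau_zF(t)]$, where, up to an additive scalar,
$$
\tau_z\cH_0=\cH_0+\xi\cdot p+\lambda q\cdot x+w_q .
$$
Also $\frac i\hb[p,\tau_zF]=\grad_q\tau_zF$ and $\frac i\hb[x,\tau_zF]=-\grad_\xi\tau_zF$. Multiply by $k_j(z)$ and integrate by parts in $z$. We find that $A(t)=k_j\star F(t)$ satisfies
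$$
\partial_tA=\tfrac i\hb[\cH_0,A]+\cE_j^k(F(t))=\tfrac i\hb[\cH_\eps,A]+\cE_j^k(F(t))-\tfrac{i\eps}\hb[U,A].
$$
The last two terms are bounded operators, weakly continuous in $t$. Since $\cS(\bR^d)$ is a core for $\cH_\eps$, the equation extends to the domain of $\cH_\eps$. Differentiating $r\mapsto\alpha^\eps_{t-r}A(r)$ weakly on this domain and integrating gives \eqref{evol}.
\end{proof}

\subsection{The propagation estimates}

\begin{Prop}\label{prop}
Let $\|F\|\le1$ and $[F]_s\le1$. Let $m\ge0$ be the integer such that $4^{-m-1}<\hb\le4^{-m}$.
\begin{enumerate}
\item If $0<s\le1$, then $e_j(F(t))\le Ce^{CLt}2^{-js}$ for all $j\in\bZ$.
\item If $s=1$, then $[P_jF(t)]_1\le Ce^{CLt}$ for all $j\le m$.
\item If $1<s\le2$ and $\Omega<\infty$, then $\sum_{j\in\bZ}2^je_j(F(t))\le Ce^{C(L+\Omega)t}$.
\end{enumerate}
\end{Prop}

Thus a Lipschitz observable remains Lipschitz at scales above $\sqrt\hb$, and is of Zygmund class at smaller scales.

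\begin{proof}
By \eqref{evol} with $\eps=0$,
\be\label{ej}
e_j(F(t))\le e_j(F)+\int_0^t\|\cE_j^\rho(F(r))\|\,dr .
\ee
In each case we apply Gronwall's lemma to a quantity involving only the indices $j\le J$. It is bounded in time by \eqref{basic}, since $\|F(t)\|\le1$, and the resulting estimate is independent of $J$.

\smallskip
\emph{The case $s<1$.} Let $M(t)=\sup_{j\le J}2^{js}e_j(F(t))$, so that $M(0)\le C$. For $j\le J$ one has $b_j(F(t))\le C2^{j(1-s)}M(t)$. By \eqref{ej} and \eqref{E4}, $M(t)\le C+CL\int_0^tM$.

\smallskip
\emph{The case $s=1$.} Here \eqref{E4} would lose a factor $j$, and we use \eqref{E2} and \eqref{E3} instead. Let $k^{(a)}=\partial_{z_a}\rho$ for $1\le a\le2d$. For $J\ge m$ and $G=F(t)$, put
$$
M(t)=\max_a2^m\|k^{(a)}_m\star G\|+\max_{m\le j\le J}2^je_j(G).
$$
Then $M(0)\le C$, because $k^{(a)}$ has integral zero. Since $\partial_{z_a}\tau_zP_mG=-2^m\tau_z(k_m^{(a)}\star G)$, we have $[P_mG]_1\le CM(t)$. For $j\le m$, write $G=P_mG+(G-P_mG)$ and use \eqref{basic}:
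$$
e_j(G)\le C2^{-j}[P_mG]_1+Ce_m(G),\qquad[P_jG]_1\le C[P_mG]_1+C2^je_m(G).
$$
Therefore
\be\label{Mcontrols}
e_j(G)\le C2^{-j}M(t)\quad(j\le J),\qquad[P_jG]_1\le CM(t)\quad(j\le m).
\ee
As $\hb2^m\le2^{-m}$, inequality \eqref{E2} gives
\be\label{lowpart}
2^m\|\cE_m^{k^{(a)}}(G)\|\le CLM(t).
\ee

Next let $m\le j\le J$. We split $P_{j-2}G$ at the index $j'=2m-j\le m$, which satisfies $\frac142^{-j}\le\hb2^{j'}\le2^{-j}$. By Lemma \ref{comm}(3), \eqref{vj} and \eqref{Mcontrols},
$$
\hb^{-1}\|[v_j,P_{j'}G]\|\le CL(2^{-j}+\hb2^{j'})M(t)\le CL2^{-j}M(t).
$$
For the remainder we use only the size of $v_j$. Since $j'\le j$,
\begin{align*}
\hb^{-1}\|[v_j,P_{j-2}G-P_{j'}G]\|&\le2\hb^{-1}\|v_j\|_\infty\big(e_{j-2}(G)+e_{j'}(G)\big)\\
&\le CL\frac{4^{-j}}{\hb2^{j'}}M(t)\le CL2^{-j}M(t).
\end{align*}
Hence $2^j\|\cE_j^\rho(G)\|\le CLM(t)$ by \eqref{E3}. Insert this in \eqref{ej}, and insert \eqref{lowpart} in \eqref{evol} with $\eps=0$. We obtain $M(t)\le C+CL\int_0^tM$. So $M(t)\le Ce^{CLt}$, and \eqref{Mcontrols} gives (1) and (2).

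\smallskip
\emph{The case $s>1$.} Since $\rho$ is even,
$$
\grad v_j(x)=-\int\rho_{j-2}(z)\big(\grad v(x+q)-\grad v(x)-\grad^2v(x)q\big)dz .
$$
By subadditivity $\omega(|q|)\le(1+2^j|q|)\omega(2^{-j})$. Hence $\Lip(v_j)\le C2^{-j}\omega(2^{-j})$ and $\sum_{j\ge1}2^j\Lip(v_j)\le C\Omega$. Let $M(t)=b_J(F(t))$. By \eqref{basic}, $M(0)\le C$, and the indices $j\le0$ contribute at most $C$ at all times. Multiply \eqref{ej} by $2^j$, sum over $1\le j\le J$ and use the first inequality in \eqref{E4}. This gives $M(t)\le C+C(L+\Omega)\int_0^tM$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{other}}\label{proofmain}

Let $F=F^*$ with $\|F\|\le1$ and $[F]_s\le1$, and put
$$
D=\big|\Tr\big(F(R_\eps(t)-R_0(t))\big)\big|\le\|\alpha_t^\eps F-F(t)\|.
$$
Since $D\le2$ and $\kappa(R^{in})\ge2$, we may assume $\eta<1$.

\subsection{The bounds independent of the state}
Choose $j\ge1$ with $2^{-j}\le\eta<2^{1-j}$. By \eqref{evol}, \eqref{E4} and Lemma \ref{comm}(2),
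$$
D\le e_j(F)+e_j(F(t))+C(Lt2^{-j}+\eta)\sup_{0\le r\le t}b_j(F(r)).
$$
If $s<1$, Proposition \ref{prop}(1) gives $b_j(F(r))\le Ce^{CLt}2^{j(1-s)}$. Hence $D\le Ce^{CLt}\eta^s$, which is Theorem \ref{other}(1).

If $s=1$, we bound the terms $l\le0$ of $b_j$ by \eqref{basic} and the others by Proposition \ref{prop}(1). This gives $b_j(F(r))\le Cje^{CLt}$, and so
\be\label{halfmain}
D\le Ce^{CLt}\eta\log(2+1/\eta).
\ee

If $s>1$ and $\Omega<\infty$, then $P_lF(r)\to F(r)$ in norm as $l\to\infty$, by Proposition \ref{prop}(3). The same statement and Lemma \ref{comm}(2) give
$$
\|[U,F(r)]\|\le C\hb\Lip(U)e^{C(L+\Omega)r}.
$$
Theorem \ref{other}(2) now follows from \eqref{duhamel}.

\subsection{The bound in terms of $\kappa$}
Let $s=1$ and $\kappa=\kappa(R^{in})<\infty$. In view of \eqref{halfmain}, it remains to show that $D\le Ce^{CLt}\eta\log\kappa$.

Choose $Q\in\cC(R^{in},R^{in})$ such that $\sigma=\sigma(Q)$ satisfies $\sigma^2\le2\kappa\hb$. If $\eta\ge\sigma$, we conclude by \eqref{large}. Otherwise \eqref{small} holds. Let $n\ge1$ be the smallest integer with $4^n\ge\kappa$. Then $n\le C\log\kappa$ and
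\be\label{choice}
2^{-m-n}\sigma\le3\hb .
\ee
Fix $r\in[0,t]$, and set $G=F(t-r)$ and $U'=P_{m+n}U$. The function $U'$ satisfies
\begin{gather*}
\|U-U'\|_\infty\le C2^{-m-n}\Lip(U),\qquad\Lip(U')\le C\Lip(U),\\
\Lip(\grad U')\le C2^{m+n}\Lip(U).
\end{gather*}
We decompose
\begin{align*}
[U,G]={}&[U-U',G]+[U',G-P_{m+n}G]\\
&+[U',(P_{m+n}-P_{m-n})G]+[U',P_{m-n}G].
\end{align*}

For the first two terms we use Lemma \ref{key}(1) with the coupling $Q_r$. By \eqref{small}, Proposition \ref{prop}(1) and \eqref{choice}, the sum of their traces against $R_\eps(r)$ has modulus at most
$$
2\|U-U'\|_\infty|G|_{Q_r}+2\Lip(U')\,\sigma(Q_r)\,e_{m+n}(G)\le Ce^{CLt}\hb\Lip(U).
$$
By Lemma \ref{comm}(2) and Proposition \ref{prop}(1), the third term has norm at most $C(2n+1)e^{CLt}\hb\Lip(U)$. By Lemma \ref{comm}(3) and Proposition \ref{prop}(2), the fourth has norm at most
$$
C\hb\,(1+\hb2^{m-n}2^{m+n})\Lip(U)e^{CLt}\le Ce^{CLt}\hb\Lip(U).
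$$
Thus $|\Tr([U,G]R_\eps(r))|\le Cne^{CLt}\hb\Lip(U)$. By \eqref{duhamel}, this completes the proof of Theorem \ref{main}.\qed

\section{Proof of Theorem \ref{sharp}}\label{proofsharp}

\subsection{Proof of item (1)}
The potential $\eps\sin x_1$ is smooth. By \cite{LP}, the Husimi functions of $R_0(1)$ and $R_\eps(1)$ converge narrowly to Dirac masses, at $0$ and at the point $(q,\xi)$ reached at time $1$ by the perturbed classical trajectory issued from $0$. Along this trajectory $|q_1|\le\frac12$ and $\dot\xi_1=-\eps\cos q_1$, so that $\frac\eps2\le|\xi_1|\le\eps$ at time $1$. Apply \eqref{husimi} with $f=\min(1,|z|^s)$ if $s\le1$, and with $f=\frac12\sin\xi_1$ if $s>1$.\qed

\subsection{Proof of item (2)}
We use a superposition of $2^n$ wave packets at rest, placed on a Cantor set. The finite-dimensional phenomenon behind the construction is the logarithmic growth of operator Lipschitz constants with the number of points of the spectrum \cite{AP2}. Separated wave packets are also used in \cite{ChH} to transfer a matrix obstruction to the Moyal plane. The proof below is self-contained.

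\smallskip
\emph{The potential.} On the set of numbers $y=\sum_{j\ge1}\beta_j4^{-j}$ with digits $\beta_j\in\{0,1\}$, define $u(y)=\sum_{j\ge1}(-1)^j\beta_j4^{-j}$. If the digits of $y$ and $y'$ first differ at rank $j$, then
\be\label{cantor}
|y-y'|\ge\tfrac234^{-j},\qquad\tfrac12\le(-1)^j\frac{u(y)-u(y')}{y-y'}\le2 .
\ee
Extend $u$ affinely to the gaps and by constants outside $[0,\frac13]$. Set $U(x)=u(x_1)$. Then $\|U\|_\infty\le1$ and $\Lip(U)\le2$.

\smallskip
\emph{A matrix.} Let $n\ge1$ satisfy $8^n\sqrt\hb\le1$, and let $l\ge0$ be the integer such that
$$
4^{-l-1}<8^n\sqrt\hb\le4^{-l}.
$$
Let $\Gamma$ be the set of the $2^n$ numbers $\sum_{j=1}^n\beta_{l+j}4^{-l-j}$. For $y,y'\in\Gamma$ whose digits first differ at rank $l+j$, put $A_{yy'}=(-1)^{l+j}2^{j-n}$, and put $A_{yy}=0$. For fixed $y$ and $j$ there are $2^{n-j}$ such points $y'$. Hence
\be\label{rows}
\sum_{y'\in\Gamma}|A_{yy'}|=n .
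\ee
On the other hand, let $E_j$ be the orthogonal projection in $\ell^2(\Gamma)$ on the functions depending only on the digits of rank at most $l+j$. Its entries are $2^{j-n}$ when these digits agree, and $0$ otherwise. Thus
$$
A=(-1)^l\sum_{j=1}^n(-1)^j(2E_{j-1}-E_j).
$$
An alternating sum of increasing projections has norm at most $1$, so $\|A\|\le3$.

\smallskip
\emph{The observable.} Fix $\phi\in C_c^\infty(B(0,\frac12))$ with $\|\phi\|_{L^2}=1$. For $y\in\Gamma$ let
$$
\phi_y(x)=\hb^{-d/4}\phi\big(\hb^{-1/2}(x_1-y,x_2,\dots,x_d)\big).
$$
The points of $\Gamma$ are separated by at least $\frac234^{-l-n}>\sqrt\hb$. So the $\phi_y$ have disjoint supports and are orthonormal. Define the self-adjoint operator
$$
F=\sum_{y\ne y'}F_{yy'}|\phi_y\ra\la\phi_{y'}|,\qquad F_{yy'}=\frac{-i\hb A_{yy'}}{y-y'} .
$$
By \eqref{cantor},
$$
\|F\|\le\sum_{y\ne y'}|F_{yy'}|\le\hb2^n\sum_{j=1}^n\tfrac324^{l+j}\le2\hb\,8^n4^l\le2\sqrt\hb .
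$$
Consequently, if a self-adjoint operator $B$ and real numbers $\gamma_y$ satisfy $\|(B-\gamma_y)\phi_y\|\le C\sqrt\hb$ for all $y\in\Gamma$, then
\be\label{transfer}
\Big\|\frac i\hb[B,F]-\sum_{y\ne y'}A_{yy'}\frac{\gamma_y-\gamma_{y'}}{y-y'}|\phi_y\ra\la\phi_{y'}|\Big\|\le C .
\ee
Apply this to $B=x_1$ with $\gamma_y=y$, in which case the sum has norm $\|A\|\le3$. Apply it also to $B=x_a$ for $a\ge2$ and to $B=p_a$ for all $a$, with $\gamma_y=0$. By \eqref{lipcomm}, we get $[F]_1\le C$.

\smallskip
\emph{The state.} Let $\psi=2^{-n/2}\sum_{y\in\Gamma}\phi_y$ and $\psi^{in}=e^{i\cH_0/\hb}\psi$. Since $\cH_0=\frac12|p|^2$,
$$
\|x\psi^{in}\|^2+\|p\psi^{in}\|^2=\|(x-p)\psi\|^2+\|p\psi\|^2\le C(16^{-l}+\hb)\le C\,64^n\hb\le C .
$$
In particular $\kappa(R^{in})\le C_164^n$, with $C_1$ depending only on $d$.

\smallskip
\emph{The lower bound.} For $0\le r\le1$ let $U_r=e^{-ir\cH_0/\hb}Ue^{ir\cH_0/\hb}=u(x_1-rp_1)$. By the spectral theorem,
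$$
\|(U_r-u(y))\phi_y\|\le2\|(x_1-rp_1-y)\phi_y\|\le C\sqrt\hb .
$$
So \eqref{transfer} applies with $B=U_r$ and $\gamma_y=u(y)$. By \eqref{cantor}, the coefficients of the sum in \eqref{transfer} are now at least $\frac12|A_{yy'}|$. Hence, by \eqref{rows},
\be\label{firstorder}
\big\la\psi,\tfrac i\hb[U_r,F]\psi\big\ra\ge\tfrac n2-C .
\ee
The Dyson expansion gives, in $\fH$,
$$
e^{-i\cH_\eps/\hb}\psi^{in}=\psi-\frac{i\eps}\hb\int_0^1U_r\psi\,dr+O(\eps^2/\hb^2).
$$
Since $\|F\|\le2$ and $\eps^2/\hb^2=\eps$, we obtain
$$
\Tr\big(F(R_\eps(1)-R_0(1))\big)=\eps\int_0^1\big\la\psi,\tfrac i\hb[U_r,F]\psi\big\ra dr+O(\eps)\ge\eps\big(\tfrac n2-C\big).
$$
Finally, take the largest $n$ such that $64^n\le\min(K/C_1,\eps^{-1/2})$. Then $8^n\sqrt\hb\le1$ and $\kappa(R^{in})\le K$. If $K_0$ is large enough, $\frac n2-C\ge c\log\min(K,1/\eps)$. Dividing $F$ by a constant makes it admissible for $\dis_1$, which completes the proof.\qed

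\begin{Rmk}
The same example shows that the power of $\eps$ in \eqref{lin1} is optimal. Keep $\hb$ and a large $n$ fixed, and let $\eps\to0$. Then $R_\eps(1)=R_0(1)+\eps R'+O(\eps^2)$ in trace norm, with $R'\ne0$ by \eqref{firstorder}. Choose $\varphi\in\cS(\bR^d)$ with $\la\varphi,R'\varphi\ra\ne0$. A small multiple of $|\varphi\ra\la\varphi|$ is admissible for $\dis$, so $\liminf_{\eps\to0}\eps^{-1}\dis(R_0(1),R_\eps(1))>0$.
\end{Rmk}

\begin{thebibliography}{GMP16}

\bibitem[AP10]{AP1} A.B. Aleksandrov, V.V. Peller: \textit{Operator H\"older--Zygmund functions}, Adv. Math. \textbf{224} (2010), 910--966.

\bibitem[AP11]{AP2} A.B. Aleksandrov, V.V. Peller: \textit{Estimates of operator moduli of continuity}, J. Funct. Anal. \textbf{261} (2011), 2741--2796.

\bibitem[BCD11]{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin: ``Fourier Analysis and Nonlinear Partial Differential Equations'', Springer, Heidelberg (2011).

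\bibitem[ChH26]{ChH} D. Chen, G. Hong: \textit{Calder\'on commutators on quantum Euclidean spaces and quantum tori}, arXiv:2610.24881.

\bibitem[CoH25]{CoH} J. Cotler, F. Hern\'andez: \textit{An Egorov theorem for Wasserstein distances}, arXiv:2509.07185.

\bibitem[DL89]{DL} R.J. DiPerna, P.-L. Lions: \textit{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem[GJP21]{GJP} F. Golse, S. Jin, T. Paul: \textit{On the convergence of time splitting methods for quantum dynamics in the semiclassical regime}, Found. Comput. Math. \textbf{21} (2021), 613--647.

\bibitem[GMP16]{GMP} F. Golse, C. Mouhot, T. Paul: \textit{On the mean field and classical limits of quantum mechanics}, Commun. Math. Phys. \textbf{343} (2016), 165--205.

\bibitem[GP21]{GP} F. Golse, T. Paul: \textit{Time dependent quantum perturbations uniform in the semiclassical regime}, arXiv:2102.05177.

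\bibitem[L22]{L1} L. Lafleche: \textit{On quantum Sobolev inequalities}, arXiv:2210.03013.

\bibitem[L23]{L2} L. Lafleche: \textit{Quantum optimal transport and weak topologies}, arXiv:2306.12944.

\bibitem[LL20]{LL} C. Lasser, C. Lubich: \textit{Computing quantum dynamics in the semiclassical regime}, Acta Numer. \textbf{29} (2020), 229--401.

\bibitem[LP93]{LP} P.-L. Lions, T. Paul: \textit{Sur les mesures de Wigner}, Rev. Mat. Iberoamericana \textbf{9} (1993), 553--618.

\bibitem[W84]{W} R. Werner: \textit{Quantum harmonic analysis on phase space}, J. Math. Phys. \textbf{25} (1984), 1404--1411.

\bibitem[Z12]{Z} M. Zworski: ``Semiclassical Analysis'', Graduate Studies in Mathematics 138, Amer. Math. Soc., Providence (2012).

\end{thebibliography}
\end{document}
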